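\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{introthm}{Theorem}
\newtheorem{introconj}{Conjecture}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal log discrepancies and Seifert bundles]{On minimal log discrepancies and Seifert bundles over Koll\'ar components}
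\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E30, Secondary 14B05.}

\begin{abstract}
We give a short proof of Moraga's theorem that only finitely many minimal log discrepancies occur among $a$-log canonical singularities of dimension $d$ with standard coefficients and an $\epsilon$-plt blow-up. We apply the boundedness of Fano varieties to a Seifert bundle over the exceptional divisor, whose multiple fibers record Cartier indices. The proof uses no index one covers, complements, volume estimates or families of pairs. It also bounds the Cartier indices on such a singularity by an explicit function of the degree bound in Birkar's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many questions about a klt singularity can be turned into questions about a Fano variety. The singularity has a plt blow-up $Y\to X$~\cite[Lemma 1]{Xu14}, and the exceptional divisor $E$, called a Koll\'ar component, carries the structure of a log Fano pair. If the blow-up is $\epsilon$-plt (Definition~\ref{def:blow-up}), then $E$ lies in a bounded family by Birkar's theorem~\cite{Bir21}. One may then ask which invariants of the singularity are bounded as well. The main motivation is the following conjecture of Shokurov.

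\begin{introconj}
Fix the dimension, and fix a set of coefficients with the descending chain condition. Then there is no infinite strictly increasing sequence of minimal log discrepancies.
\end{introconj}

The classical cases are surfaces~\cite{Ale93} and toric pairs~\cite{Bor97,Amb06}. Let $\mathcal{S}=\{1-\frac1m\mid m\in\zz_{>0}\}\cup\{1\}$ be the set of standard coefficients. Write $\mathcal{M}(d,\mathcal{S})_{a,\epsilon}$ for the set of numbers $\mld_x(X,\Delta)$, where $(X,\Delta)$ runs over the $a$-log canonical pairs of dimension $d$ that have coefficients in $\mathcal{S}$ and an $\epsilon$-plt blow-up at $x$. The purpose of this article is to give a simpler proof of the main theorem of~\cite{Mor21} and its corollary.

\begin{introthm}[Moraga]\label{thm:finite}
For every positive integer $d$ and all real numbers $a,\epsilon>0$, the set $\mathcal{M}(d,\mathcal{S})_{a,\epsilon}$ is finite.
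\end{introthm}

\begin{introcor}[Moraga]\label{cor:acc}
For $\epsilon>0$, there is no infinite strictly increasing sequence in $\mathcal{M}(d,\mathcal{S})_{0,\epsilon}$.
\end{introcor}

The same argument bounds Cartier indices, with no condition on the coefficients. Let $h(d,\delta)$ be the bound for the degree of a $\delta$-log canonical log Fano variety of dimension $d$ (Theorem~\ref{thm:bab}).

\begin{introthm}\label{thm:index}
Let $(X,\Delta)$ be a pair of dimension $d$ with an $\epsilon$-plt blow-up at $x$, and assume $\mld_x(X,\Delta)\geq a>0$. Fix a rational number $0<\delta<\min\{a,\epsilon,1\}$ and put $h=h(d,\delta)$. Then every $\qq$-Cartier Weil divisor on $X$ has Cartier index at most $2dh^2/a$ at $x$.
\end{introthm}

That some bound exists is due to Moraga for $K_X+\Delta$ with standard coefficients~\cite[Theorem 2]{Mor21}, and to Han, Liu and Shokurov for all $\qq$-Cartier Weil divisors~\cite[Theorem 1.6]{HLS19}. Both proofs estimate the degree of a finite cover of $X$, following ideas of~\cite{Sho00,PS01}. Moraga lifts the blow-up to the index one cover with the help of bounded complements, places the two Koll\'ar components in a bounded family of pairs, and compares their volumes. Han, Liu and Shokurov bound the normalized volume of $E$ from above and below, and use its multiplicativity under covers. Theirs is the shortest earlier argument that we know, and it also bounds the local algebraic fundamental group, which we do not consider. Both proofs need a positive lower bound for a volume on $E$. This is information about a pair, and it has to be derived from the boundedness of the underlying variety.

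We avoid these steps by applying Birkar's theorem to a different variety. A $\qq$-Cartier Weil divisor $D$ on $Y$ defines a $\pp^1$-fibration over $Y$, whose fiber over a point $y$ has multiplicity equal to the Cartier index of $D$ at $y$. For the divisors we need, the part $W$ of this fibration lying over $E$ is a log Fano variety with log discrepancies bounded away from zero. So $W$ has bounded degree, and this bounds the multiplicities of its fibers. Apart from Birkar's theorem, which we use in dimension $d$ rather than $d-1$, Theorem~\ref{thm:finite} relies only on adjunction and the cone theorem.

The fibration is the compactified Seifert bundle of $D$. Its construction and its relation with Cartier indices are classical~\cite{Dem88,Kol04}. This relation appears in the boundedness results of~\cite{Mor18,HLM19}, where a bound on the indices is an input, and projective orbifold cones are used for boundedness in~\cite{XZ24}. The closest use of the construction is due to Chen~\cite{Che26}, who applies boundedness of complements to a compactified Seifert bundle. We compute log discrepancies by the same comparison as in~\cite[Proposition 3.1]{Che26}. The idea of bounding the log discrepancy of $E$ by intersecting with a curve is taken from~\cite{Mor21}. Cartier indices have also been bounded by working in families~\cite[Lemmas 2.24 and 2.25]{Bir19},~\cite{HJ25}, and by means of local volumes~\cite{Zhu22}. We do not use those results.

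\section{Preliminaries}

We work with quasi-projective varieties over an algebraically closed field $k$ of characteristic zero. Points are closed unless they are called generic, and Weil divisors have integer coefficients. This section states the results that we quote, and then proves the bound on Cartier indices behind both theorems.

\subsection{Singularities}

In this subsection, we fix notation and record two standard facts about log discrepancies.

\begin{definition}
Let $X$ be a normal variety and $\Delta$ a $\qq$-divisor such that $K_X+\Delta$ is $\qq$-Cartier. We call $(X,\Delta)$ a \emph{sub-pair}, and a \emph{pair} if $\Delta\geq 0$. A prime divisor $G$ on a resolution $\mu\colon T\to X$, exceptional or not, has \emph{log discrepancy}
\[
A_{X,\Delta}(G):=1+\operatorname{coeff}_G\bigl(K_T-\mu^*(K_X+\Delta)\bigr).
\]
The infimum of these numbers over the divisors with center $x$ is $\mld_x(X,\Delta)$. A pair is \emph{$\epsilon$-log canonical} if all its log discrepancies are at least $\epsilon$. For $\epsilon>0$, a pair $(Y,B)$ is \emph{$\epsilon$-plt} if one component $E=\lfloor B\rfloor$ has coefficient $1$ and every other prime divisor over $Y$ has log discrepancy at least $\epsilon$.
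\end{definition}

\begin{definition}\label{def:blow-up}
An \emph{$\epsilon$-plt blow-up} of $(X,\Delta)$ at $x$ is a projective birational morphism $\pi\colon Y\to X$, with $Y$ normal, such that:
\begin{enumerate}
\item the exceptional locus is a prime divisor $E$ with $\pi(E)=x$,
\item $-E$ is $\qq$-Cartier and ample over $X$, and
\item after shrinking $X$ around $x$, the pair $(Y,\pi^{-1}_*\Delta+E)$ is $\epsilon$-plt.
\end{enumerate}
Then $\dim X\geq 2$, and $\pi^{-1}(x)=E$ by Zariski's main theorem. In~\cite{Mor21} the nonzero log discrepancies must exceed $\epsilon$, so the blow-ups considered there are among these.
\end{definition}

\begin{lemma}\label{lem:snc}
Let $0<\epsilon\leq 1$, and let $\Theta=\sum b_iT_i$ have simple normal crossing support on a smooth variety $T$. Assume that for each $i$ either $b_i=1$ or $b_i\leq 1-\epsilon$. If $A_{T,\Theta}(G)<\epsilon$, then the center of $G$ is a stratum of $\sum_{b_i=1}T_i$.
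\end{lemma}

\begin{proof}
We have $A_{T,\Theta}(G)=A_{T,\sum T_i}(G)+\sum(1-b_i)\ord_G(T_i)$. The first term is a non-negative integer, which vanishes only if the center of $G$ is a stratum of $\sum T_i$~\cite[Corollary 2.11]{Kol13}. So the center is such a stratum, and it lies in no $T_i$ with $b_i<1$.
\end{proof}

The next lemma is the easy direction of adjunction; see~\cite[Proposition 5.51]{KM98} and~\cite[Proposition 4.5 and Lemma 4.8]{Kol13}.

\begin{lemma}\label{lem:adjunction}
If $(Y,B)$ is $\epsilon$-plt, then $E=\lfloor B\rfloor$ is normal, and there is an $\epsilon$-log canonical pair $(E,B_E)$ with $K_E+B_E\sim_\qq(K_Y+B)|_E$.
\end{lemma}

\subsection{Fano varieties}

In this subsection, we state the two facts about Fano varieties that we need. A \emph{log Fano pair} is a projective klt pair $(V,B_V)$ with $-(K_V+B_V)$ ample. The first fact is Birkar's theorem~\cite[Theorem 1.1]{Bir21}, and the second is part of the cone theorem~\cite[Theorem 3.7]{KM98}.

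\begin{theorem}\label{thm:bab}
For every $d$ and $\epsilon>0$ there is an integer $h(d,\epsilon)$ with the following property. If $(V,B_V)$ is an $\epsilon$-log canonical log Fano pair of dimension $d$, then $V$ has a very ample divisor $H$ with $H^d\leq h(d,\epsilon)$.
\end{theorem}

\begin{theorem}\label{thm:cone}
A log Fano pair $(V,B_V)$ of positive dimension contains a curve $C$ with $-(K_V+B_V)\cdot C\leq 2\dim V$.
\end{theorem}

\subsection{Seifert bundles}

In this subsection, we recall the compactified Seifert bundle of a Weil divisor~\cite{Kol04}, and use it to bound Cartier indices on an $\epsilon$-plt pair.

\begin{definition}
Let $D$ be a $\qq$-Cartier Weil divisor on a normal variety $Y$, and let $s$ be an indeterminate. The \emph{compactified Seifert bundle} $q\colon Z\to Y$ of $D$ is obtained by gluing
\[
\Spec_Y\bigoplus_{i\geq 0}\oo_Y(iD)s^i
\qquad\text{and}\qquad
\Spec_Y\bigoplus_{i\leq 0}\oo_Y(iD)s^i
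\]
along $\Spec_Y\bigoplus_{i\in\zz}\oo_Y(iD)s^i$. Its function field is $k(Y)(s)$. It is normal, because the two algebras are cut out of $k(Y)[s]$ and $k(Y)[s^{-1}]$ by valuations. The summands with $i\neq 0$ define disjoint sections $S_0$ and $S_\infty$ of $q$, in the first and second chart respectively. Where $\oo_Y(D)$ has a generator $g$, the morphism $q$ is a $\pp^1$-bundle with fiber coordinate $gs$.
\end{definition}

\begin{lemma}\label{lem:seifert}
Let $r_y$ be the Cartier index of $D$ at $y\in Y$.
\begin{enumerate}
\item The morphism $q$ is projective, $S_0$ and $S_\infty$ are $\qq$-Cartier, and $S_\infty$ is ample over $Y$.
\item The reduced fiber $F_y$ over $y$ is isomorphic to $\pp^1$, and $S_\infty\cdot F_y=1/r_y$.
\item We have $S_\infty\sim S_0+q^*D$. If $K_Y=\ddiv(\omega)$ and $K_Z=\ddiv(\omega\wedge ds/s)$, then $K_Z+S_0+S_\infty=q^*K_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
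Put $r=r_y$. Near $y$, write $rD=-\ddiv(g)$ and let $u=gs^r$. Multiplication by $u$ maps the summand of degree $i$ onto that of degree $i+r$. Hence, over a neighborhood of $y$, the function $u$ defines a finite surjective morphism $Z\to Y\times\pp^1$. The divisors $Y\times\{0\}$ and $Y\times\{\infty\}$ pull back to $rS_0$ and $rS_\infty$. This gives (1).

Let $\phi\neq 0$ be a section of $\oo_Y(iD)$ near $y$, where $r\nmid i$. Then $(\phi s^i)^r=\psi u^i$, where $\psi=\phi^rg^{-i}$ has divisor $r(\ddiv(\phi)+iD)\geq 0$. This divisor passes through $y$, as $iD$ is not Cartier there. So $\phi s^i$ vanishes on $F_y$. Therefore $u$ maps $F_y$ isomorphically onto $\pp^1$, and $rS_\infty\cdot F_y=1$. This gives (2).

By (2), no divisor of $Z$ lies over the singular locus of $Y$. So we may define the pull-back of any Weil divisor, and check (3), over the smooth locus. There $q$ is a $\pp^1$-bundle, and (3) follows by computing the divisors of $s$ and $\omega\wedge ds/s$ in a fiber coordinate.
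\end{proof}

Since $q$ is proper and all its fibers are irreducible curves, the preimage of an irreducible subvariety of $Y$ is irreducible.

\begin{proposition}\label{prop:key}
Let $0<\delta<1$ be rational, and let $(Y,B)$ be a $\delta$-plt pair of dimension $d$ such that $E=\lfloor B\rfloor$ is projective. Let $D$ be a $\qq$-Cartier Weil divisor on $Y$ such that $D|_E$ is nef and $-(K_Y+B+\delta D)|_E$ is ample. Then $wD$ is Cartier near $E$ for some positive integer $w\leq h(d,\delta)$.
\end{proposition}

\begin{proof}
Let $q\colon Z\to Y$ be the compactified Seifert bundle of $D$, and put
\[
\Gamma:=q^*B+(1-\delta)S_0,\qquad W:=q^{-1}(E)_{\rm red}=\lfloor\Gamma\rfloor .
\]
Then $W$ is a projective variety of dimension $d$. By Lemma~\ref{lem:seifert}(3),
\begin{equation}\label{eq:canonical}
\begin{aligned}
-(K_Z+\Gamma)&=-q^*(K_Y+B)+\delta S_0+S_\infty\\
&\sim_\qq -q^*(K_Y+B+\delta D)+(1+\delta)S_\infty .
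\end{aligned}
\end{equation}

\emph{Step 1: the pair $(Z,\Gamma)$ is $\delta$-plt.} Let $T\to Y$ be a log resolution of $(Y,B)$, let $K_T+B_T$ be the pull-back of $K_Y+B$, and let $E_T$ be the strict transform of $E$. The sub-pairs
\[
(Z,\ q^*B+S_0+S_\infty)\qquad\text{and}\qquad(T\times\pp^1,\ B_T\times\pp^1+T\times\{0,\infty\})
\]
are proper over $Y$ and have function field $k(Y)(s)$. Computed with the form $\omega\wedge ds/s$, the log canonical divisor of each is the pull-back of $K_Y+B$. So they have the same log discrepancies, and these are at most those of $(Z,\Gamma)$.

Suppose that $A_{Z,\Gamma}(G)<\delta$. By Lemma~\ref{lem:snc}, the center of $G$ on $T\times\pp^1$ is a stratum of $E_T\times\pp^1+T\times\{0,\infty\}$. Hence its image in $Y$ contains the generic point of $E$. Over a neighborhood of that point, $Z$ is smooth and $\Gamma=W+(1-\delta)S_0$ has simple normal crossings. Applying Lemma~\ref{lem:snc} there gives $G=W$.

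\emph{Step 2: the variety $W$ has bounded degree.} By Lemma~\ref{lem:adjunction}, both $E$ and $W$ are normal, and $(K_Z+\Gamma)|_W\sim_\qq K_W+\Gamma_W$ for a $\delta$-log canonical pair $(W,\Gamma_W)$. Let $f\colon W\to E$ be the restriction of $q$, and let $\Sigma:=S_\infty|_W$. Over the generic point of $E$ the morphism $q$ is a $\pp^1$-bundle, so $\Sigma$ is a prime divisor and a section of $f$.

A curve $C\subset\Sigma$ misses $S_0$, so $\Sigma\cdot C=q^*D\cdot C\geq 0$. Thus $\Sigma$ is nef. It is also ample over $E$, so adding the pull-back of an ample $\qq$-divisor on $E$ makes it ample. By~\eqref{eq:canonical}, the pair $(W,\Gamma_W)$ is log Fano. Theorem~\ref{thm:bab} gives a very ample divisor $H$ on $W$ with $H^d\leq h(d,\delta)$.

\emph{Step 3: the degree bounds the index.} Let $w>0$ be the degree of $H$ on the generic fiber of $f$, and let $\sigma\colon E\to W$ be the section given by $S_0$. We claim that
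\begin{equation}\label{eq:H}
H\sim_\qq w\Sigma+f^*\sigma^*H .
\end{equation}
Indeed, $H-w\Sigma$ has degree zero on the generic fiber $\pp^1$, so it is linearly equivalent to a vertical divisor. Every vertical prime divisor is, as a set, the full preimage of a prime divisor of $E$. Hence, over the smooth locus $U$ of $E$, we have $H-w\Sigma\sim_\qq f^*L$ for some $\qq$-divisor $L$ on $U$. The image of $\sigma$ misses $\Sigma$, so pulling back by $\sigma$ gives $L\sim_\qq\sigma^*H|_U$. This proves~\eqref{eq:H}, since $W$ is normal and $W\setminus f^{-1}(U)$ has codimension at least two.

Intersecting~\eqref{eq:H} with $F_y$, for $y\in E$, gives $H\cdot F_y=w/r_y$. This is an integer because $H$ is Cartier. So $wD$ is Cartier at every point of $E$. Since $f^*\sigma^*H$ is nef, intersecting~\eqref{eq:H} with $H^{d-1}$ gives
\[
w\leq w\,\Sigma\cdot H^{d-1}\leq H^d\leq h(d,\delta).\qedhere
\]
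\end{proof}

\subsection{An example}

In this subsection, we show that the degree of $W$ detects indices which the degree of $E$ does not.

\begin{example}
Let $Y$ be the blow-up of the origin in $\mathbb{A}^2$ with weights $(1,n)$, and let $D=-E$. The pair $(Y,E)$ is $\frac1n$-plt, and $D$ has Cartier index $n$ at one point. The curve $E$ is $\pp^1$ for every $n$. On the other hand, $W$ is a ruled surface with a fiber of multiplicity $n$, and Step 3 shows that $H^2\geq n$ for every ample Cartier divisor $H$ on $W$.
\end{example}

\section{Proof of the main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $(X,\Delta)$ be a pair of dimension $d$ with $\mld_x(X,\Delta)\geq a$, and let $\pi\colon Y\to X$ be an $\epsilon$-plt blow-up at $x$. Fix a rational number $0<\delta<\min\{a,\epsilon,1\}$ depending only on $a$ and $\epsilon$, and put
\[
h:=h(d,\delta),\qquad B:=\pi_*^{-1}\Delta+E,\qquad A:=A_{X,\Delta}(E)\geq a .
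\]
After shrinking $X$, the pair $(Y,B)$ is $\epsilon$-plt, hence $\delta$-plt, and
\[
K_Y+B=\pi^*(K_X+\Delta)+AE .
\]

Let $P$ be any $\qq$-Cartier Weil divisor on $X$. Write $\pi^*P=D+\lambda E$, where $D$ is a Weil divisor and $0\leq\lambda<1$. On $E$, each of the divisors $-E$ and $D$ is numerically equivalent to $t(-E|_E)$ for some $t\in[0,1]$. The divisor $-E|_E$ is ample and $A-\delta t>0$, so Proposition~\ref{prop:key} applies to both. Thus $vE$ and $wD$ are Cartier near $E$ for some positive integers $v,w\leq h$.

By Lemma~\ref{lem:adjunction} and Theorem~\ref{thm:cone}, there is a curve $C\subset E$ with $A(-E\cdot C)\leq 2d$. The number $b:=-vE\cdot C$ is a positive integer and $Ab\leq 2dh$. Therefore
\[
A\leq 2dh\qquad\text{and}\qquad b\leq 2dh/a .
\]
The number $c:=wD\cdot C$ is also an integer, and $\pi^*P\cdot C=0$ gives $cv=bw\lambda$. So, for $r:=bw\leq 2dh^2/a$, the divisor
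\begin{equation}\label{eq:cartier}
r\,\pi^*P=b\,(wD)+c\,(vE)
\end{equation}
is Cartier near $E$.

Now assume that $\Delta$ has standard coefficients. They are at most $1-\epsilon$, so $n\Delta$ is a Weil divisor for $n:=\lfloor 1/\epsilon\rfloor!$. Take $P=n(K_X+\Delta)$. A divisor with center $x$ on $X$ has its center on $Y$ inside $E$. By~\eqref{eq:cartier}, its log discrepancy with respect to $(X,\Delta)$ lies in $\frac{1}{nr}\zz$. Since $\mld_x(X,\Delta)\leq A$, we conclude that
\[
\mld_x(X,\Delta)\in\bigcup_{1\leq r\leq 2dh^2/a}\Bigl(\tfrac{1}{nr}\zz\cap[a,2dh]\Bigr).
\]
This is a finite set determined by $d$, $a$ and $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
The argument up to~\eqref{eq:cartier} does not use the coefficients of $\Delta$. Shrinking $X$, we may assume that it is affine and that $N:=r\pi^*P$ is Cartier. The pair $(Y,B-\delta E)$ is klt, $N$ is nef over $X$, and
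\[
N-(K_Y+B-\delta E)\equiv_X-(A-\delta)E
\]
is ample over $X$. Under these conditions, the relative basepoint-free theorem~\cite[Theorem 3.24]{KM98} says that $jN$ is globally generated for every large $j$. As $N|_E\equiv 0$, a member of $|jN|$ that does not contain $E$ is disjoint from it. So $jN\sim 0$ over a neighborhood of $x$. Using two consecutive values of $j$ and pushing forward to $X$, we get $rP\sim 0$ near $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:acc}]
From its second term on, a strictly increasing sequence in $\mathcal{M}(d,\mathcal{S})_{0,\epsilon}$ is bounded below by some $a>0$. The proof of Theorem~\ref{thm:finite} uses the $a$-log canonical condition only through the inequality $\mld_x(X,\Delta)\geq a$. Hence the sequence is finite.
\end{proof}

\end{document}
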